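# Optimal query bounds for learning sound negotiations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muscholl and Walukiewicz learn a sound deterministic negotiation of size $s$ with $O(s^3+s\log m)$ membership queries on executions and $s$ equivalence queries, where $m$ is the length of the longest counterexample. We give a polynomial-time learner in the same model with $O(s^2+s\log m)$ membership queries and fewer than $s$ equivalence queries. In a finer form, the bounds do not depend on the number of processes. We prove that every learner with polynomial-size hypotheses needs $\Omega(s^2)$ queries, already for finite automata. If hypotheses must be sound but may be large, the query complexity is $\Theta(s\log s)$.

## 1. Introduction

Negotiations [5] are a model of concurrency closely related to workflow nets. All negotiations in this paper are deterministic. We work in Angluin's model [1], as adapted in [11]. The learner knows the distributed alphabet and must identify the language $L$ of an unknown sound negotiation $\mathcal N$. A *membership query* asks whether a word is in $L$. An *equivalence query* proposes a negotiation $H$, and is answered by "yes" or by a word on which $L(H)$ and $L$ differ.

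Let $n$ be the number of nodes of $\mathcal N$. Let $\ell$ be its number of *locations*, that is, pairs $(v,a)$ of a node and an outgoing action. Its size is $s=n+\sum_{(v,a)}|\mathrm{dom}(a)|$, so $n\le \ell+1<s$. Let $m$ be the length of the longest counterexample.

### Previous results

The best bound I know of is the main theorem of Muscholl and Walukiewicz [11]: $O(s(s^2+\log m))$ membership queries and $s$ equivalence queries. They obtain a quadratic bound only with a stronger oracle, which answers questions about paths in the hidden graph.

For $n$-state DFAs over $k$ letters, Rivest and Schapire [12] use $O(kn^2+n\log m)$ queries, and later algorithms have the same bound (see [13]). Lower bounds valid for all automata learners were proved by Balcázar et al. [2] and improved by Kruger et al. [9]. Such bounds can force $kn^2$ queries only if equivalence queries are rationed or charged extra, because the halving algorithm [10] uses $O(kn\log n)$ queries in total.

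### New results

**Theorem 1.** Sound negotiations can be learned deterministically, in time polynomial in $s$ and $m$, with
$$O(\ell n+n\log m)\ \text{ membership queries and at most }\ \ell+1\ \text{ equivalence queries.}$$
The first hypothesis is the empty negotiation, as in [11]. Every other hypothesis is sound and has at most $n$ nodes and $\ell$ locations.

**Theorem 2.** For every integer $c\ge1$ there is $\gamma>0$ such that the following holds for all large $n$ and all $k\ge2$. Suppose a possibly randomized learner identifies, with probability at least $1/2$, every one-process sound negotiation with at most $n$ nodes over $k$ actions. Suppose its hypotheses have at most $n^c$ nodes. Then on some run it asks at least $\gamma kn^2$ queries in total, while receiving only counterexamples of length at most $n$.

Theorem 2 puts no separate limit on equivalence queries. Its proof uses the size restriction only while all counterexamples have length at most $n$, so for $k\le n^{O(1)}$ it covers every polynomial-time learner. Since $\ell\le kn$, the term $\ell n$ in Theorem 1 is optimal, and $k=2$ gives $\Omega(s^2)$. The same proof shows that the term $kn^2$ of Rivest and Schapire is optimal for polynomial-time DFA learning, which to my knowledge is also new. I do not claim that the term $n\log m$ is optimal. It is absorbed by $\ell n$ whenever $m\le2^{O(\ell)}$.

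The number of equivalence queries is optimal too, including the leading constant.

**Theorem 3.** For every integer $c\ge1$ there are classes of sound negotiations with $\ell=\Theta(s)$ and $n=O(\sqrt s)$ on which every deterministic learner asking at most $s^c$ membership queries needs $(1-o(1))\ell$ equivalence queries, whatever hypotheses it uses.

Finally, we determine the query complexity when computation is free.

**Theorem 4.** With no bound on time or hypothesis size, sound negotiations can be learned with $O(s\log s)$ queries in total, using only sound or empty hypotheses. This is optimal for deterministic learners. Alternatively, for each fixed $\epsilon>0$, $O(s^{1+\epsilon})$ membership queries and $O(s)$ equivalence queries suffice. These bounds are independent of $m$ and of the alphabet.

## 2. Preliminaries

### Negotiations

Fix finite sets $\mathit{Proc}$ of processes and $\mathit{Act}$ of actions. Each action $a$ has a nonempty domain $\mathrm{dom}(a)\subseteq \mathit{Proc}$, and *involves* the processes in it. A *negotiation* consists of:

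- finitely many nodes $v$, each with a nonempty domain $\mathrm{dom}(v)\subseteq\mathit{Proc}$;
- distinct initial and final nodes $\iota,\phi$, both with domain $\mathit{Proc}$;
- a set of locations $(v,a)$, where $v\ne\phi$ and $\mathrm{dom}(a)=\mathrm{dom}(v)$;
- for each location $(v,a)$ and each $p\in\mathrm{dom}(a)$, a node $\delta(v,a,p)$ whose domain contains $p$.

The *empty negotiation* has no locations.

A *configuration* $C$ maps processes to nodes. A node $v$ is *enabled* if all processes of $\mathrm{dom}(v)$ are at $v$. If moreover $(v,a)$ is a location, then $a$ can be executed at $v$, which moves each $p\in\mathrm{dom}(a)$ to $\delta(v,a,p)$. Initially all processes are at $\iota$. The language consists of the words leading to the configuration $C_{\rm fin}$ in which all are at $\phi$. A negotiation is *sound* if $C_{\rm fin}$ can be reached from every reachable configuration.

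The graph of a negotiation has edges $v\xrightarrow{a,p}\delta(v,a,p)$. As in [11], every node of the target lies on a path from $\iota$ to $\phi$. A *$p$-path* uses only labels $(a,p)$. We identify a path from $\iota$ with its sequence of labels. For a word $w$, let $w|_p$ be the sequence of labels $(a,p)$ for the letters $a$ of $w$ that involve $p$. If $w$ leads to $C$, then $w|_p$ is a path from $\iota$ to $C(p)$.

We use two published results on negotiations.

**Fact A** ([7]; also stated in [11]). In a sound negotiation, for each node $v$ reachable from $\iota$ there is exactly one reachable configuration $I(v)$ in which $v$ is the only enabled node.

**Fact B** ([6, Section 3]). Suppose every non-final node is reachable from $\iota$ and has a location. Then the negotiation is unsound if and only if it contains one of these patterns.

- **(B)** A $p$-path from $\iota$ to a node from which no $p$-path leads to $\phi$.
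- **(F)** A location $(v,a)$, processes $p_1,p_2\in\mathrm{dom}(a)$, and nodes $v_1\neq v_2$, with the following property for $i=1,2$. There is a possibly empty $p_i$-path from $\delta(v,a,p_i)$ to $v_i$ on which only the last node has both $p_1$ and $p_2$ in its domain.
- **(C)** A nonempty closed path on which no node has a domain containing the domains of all the others.

In [6], pattern (F) asks for node-disjoint paths whose last nodes contain both processes. Truncating those paths gives our form. Conversely, our paths are disjoint, because every node before $v_i$ contains $p_i$ but not the other process.

If a pattern exists, one can be found in polynomial time, with paths of length at most twice the number of nodes. For (B) and (F) this is graph search. For (C), try each pair of nodes $u,u'$. Delete all nodes whose domain contains $\mathrm{dom}(u)\cup\mathrm{dom}(u')$, and look for a closed path through $u$ and $u'$. Any path found is a pattern (C). Conversely, given a pattern (C), the search succeeds when $u$ has inclusion-maximal domain on it and $u'$ is a node on it with $\mathrm{dom}(u')\not\subseteq\mathrm{dom}(u)$.

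### Anchors and types

Write $w\approx w'$ if the two words differ by swaps of adjacent letters with disjoint domains. Positions in a word are called *events*. Swaps change neither the configuration reached nor the node at which an event is executed.

Order the events of $w$ by the reflexive transitive closure of "is earlier and shares a process". Let $w_{\ge e}$ be the subword of events greater than or equal to $e$, and $w_{\not\ge e}$ the subword of the others. Then $w\approx w_{\not\ge e}\,w_{\ge e}$.

A word is *rooted* if every letter except the first shares a process with an earlier letter. These are the co-prime words of [11], together with the empty word $\varepsilon$. Each $w_{\ge e}$ is rooted, and so is each word of $L$. Let $\mathrm{root}(y)$ be the domain of the first letter of $y$, with $\mathrm{root}(\varepsilon)=\mathit{Proc}$.

Let $y$ be rooted with first letter $a$, and let $p\in\mathrm{dom}(a)$. If $y$ has a second event $e$ involving $p$, put $\mathrm{hd}_p(y)=y_{\not\ge e}$ and $\mathrm{tl}_p(y)=y_{\ge e}$. Otherwise put $\mathrm{hd}_p(y)=y$ and $\mathrm{tl}_p(y)=\varepsilon$. Both words are rooted, $y\approx\mathrm{hd}_p(y)\,\mathrm{tl}_p(y)$, and $p\in\mathrm{root}(\mathrm{tl}_p(y))$. The word $\mathrm{hd}_p(y)$ starts with $a$ and has no other event involving $p$.

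Let $\tau_y(p)$ be the domain of the first letter of $y$ involving $p$, or $\emptyset$ if there is none. The function $\tau_y$ is invariant under $\approx$, and $\tau_{uy}$ depends only on $u$ and $\tau_y$. Put $D(v)=\mathrm{dom}(v)$ for non-final nodes, and $D(\phi)=\emptyset$. Then
$$\text{if } y \text{ leads from } C \text{ to } C_{\rm fin},\text{ then } \tau_y(p)=D(C(p))\text{ for all }p. \tag{1}$$
The *type* of a rooted word $y$ is the pair $(\mathrm{root}(y),\tau_y)$.

An *anchor* of $L$ is a pair $(x,y)$ with $xy\in L$ and $y$ rooted. Its type is that of $y$. If $y\ne\varepsilon$ and $p\in\mathrm{root}(y)$, its *$p$-successor* is the anchor $(x\,\mathrm{hd}_p(y),\mathrm{tl}_p(y))$. Apart from types, the next lemma is essentially in [11].

**Lemma 5.** Let $(x,y)$ be an anchor of the language $L$ of a sound negotiation.

1. The word $x$ leads to $I(v)$ for a node $v$, denoted $[x]$, with $\mathrm{dom}(v)=\mathrm{root}(y)$. If $y=\varepsilon$ then $v=\phi$. Otherwise the first letter of $y$ is executed at $v$.
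2. The type of the anchor and the set $\{z:xz\in L\}$ depend only on $[x]$.
3. If $y$ starts with $a$, the node of the $p$-successor is $\delta([x],a,p)$.

*Proof.* Part 1 is clear for $y=\varepsilon$. Otherwise let $v$ be the node at which the first letter of $y$ is executed. Suppose another node $v'$ is enabled after $x$. Its domain is disjoint from $\mathrm{dom}(v)$, so $v'\neq\phi$ and its processes move during $y$. The first event of $y$ involving one of them has domain exactly $\mathrm{dom}(v')$. This event is not the first of $y$ and shares no process with an earlier event of $y$, a contradiction. Now apply Fact A.

Part 2 follows from part 1 and (1).

For part 3, the node of the successor is enabled after $x\,\mathrm{hd}_p(y)$ and has $p$ in its domain. So it is the node occupied by $p$, which is $\delta([x],a,p)$. ∎

## 3. The efficient learner: proof of Theorem 1

From [11] we take the representation of edges by traces and the idea of repairing soundness through Fact B. The binary search is due to [12]. The savings come from three changes. A single query checks a whole path. A test word is added only when it creates a state. Types let all the processes of a location share one budget of $n$ queries.

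### 3.1 The hypothesis

The learner maintains:

- for each type $\theta$, a set $T_\theta$ of *test words*, initially empty (only nonempty sets are stored);
- a set $Q$ of anchors $q=(x_q,y_q)$, called *states*;
- a set of locations $(q,a)$, each with a fixed *witness* $r$, which is a rooted word starting with $a$ such that $x_qr\in L$.

The *successors* of such a location are the $p$-successors of $(x_q,r)$ for $p\in\mathrm{dom}(a)$.

Two anchors $(x,y)$ and $(x',y')$ are *similar* if they have the same type $\theta$ and $xz\in L\Leftrightarrow x'z\in L$ for all $z\in T_\theta$. States are kept pairwise dissimilar. By Lemma 5, the map $q\mapsto[x_q]$ is then injective, and $(q,a)\mapsto([x_q],a)$ injects the learner's locations into those of $\mathcal N$. So there are always at most $n$ states and $\ell$ locations.

For distinct states $q,q'$ the learner knows a *separator*, a word $z$ such that exactly one of $x_qz$ and $x_{q'}z$ is in $L$. If their types agree, some test word is a separator. Otherwise $y_q$ is one, by Lemma 5(2).

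To *close* the data, repeat the following while some successor is similar to no state. Add that successor as a state $q$, and add the location $(q,a)$ with witness $y_q$, where $a$ is the first letter of $y_q$.

The learner starts by proposing the empty negotiation and receives some $w\in L$. It creates the initial state $(\varepsilon,w)$, the final state $(w,\varepsilon)$, and one location at the initial state with witness $w$. Then it closes. Every anchor with empty second component is similar to the final state, so closing is well defined.

Closed data define a negotiation $H$ on $Q$. Put $\mathrm{dom}(q)=\mathrm{root}(y_q)$, and let $\delta_H(q,a,p)$ be the state similar to the $p$-successor of $(q,a)$. The conditions on domains follow from Lemma 5 and from $p\in\mathrm{root}(\mathrm{tl}_p(r))$. Every state added by closing remains the target of the edge that created it. So every non-final state is reachable and has a location, and Fact B applies to $H$.

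### 3.2 Checking a path with one query

Let $\pi=q_0\xrightarrow{a_1,p_1}\cdots\xrightarrow{a_j,p_j}q_j$ be a path of $H$ from the initial state. Let $r_i$ be the witness of $(q_{i-1},a_i)$, and put
$$h_i=\mathrm{hd}_{p_i}(r_i),\qquad S(\pi)=h_1\cdots h_j.$$
Call $\pi$ *confirmed* if $S(\pi)\,y_{q_j}\in L$.

**Lemma 6.** If $\pi$ is confirmed, its labels form a path $\iota=v_0,\dots,v_j$ of $\mathcal N$, and:

1. $S(\pi)$ leads to $I(v_j)$;
2. $\mathrm{dom}(v_i)=\mathrm{dom}(q_i)$ for all $i$;
3. $D(\delta(v_{i-1},a_i,p))=D(\delta_H(q_{i-1},a_i,p))$ for all $i\geq1$ and all $p\in\mathrm{dom}(a_i)$.

*Proof.* Put $Y_i=h_{i+1}\cdots h_jy_{q_j}$. We show by downward induction that $Y_i$ is rooted and has the type of $q_i$. This is clear for $i=j$.

Suppose it holds for some $i\ge1$. Then $Y_i$ has the type of $\mathrm{tl}_{p_i}(r_i)$. In particular $p_i\in\mathrm{root}(Y_i)$, so $Y_{i-1}=h_iY_i$ is rooted. Write $h_i=a_ih_i'$ and $r_i=a_ir_i'$. Since $r_i'\approx h_i'\,\mathrm{tl}_{p_i}(r_i)$, we have
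$$\tau_{h_i'Y_i}=\tau_{r_i'}.\tag{2}$$
Hence $Y_{i-1}$ has the type of $r_i$, which by Lemma 5(2) is the type of $q_{i-1}$.

As $\pi$ is confirmed, each $(h_1\cdots h_i,Y_i)$ is therefore an anchor. Let $v_i$ be its node. Parts 1 and 2 follow from Lemma 5(1). For $i\geq1$, the node $v_i$ is enabled after $h_1\cdots h_i$ and has $p_i$ in its domain. The only event of $h_i$ involving $p_i$ is its first, executed at $v_{i-1}$. Thus $v_i=\delta(v_{i-1},a_i,p_i)$.

Finally, (1) and (2) give $D(\delta(v_{i-1},a_i,p))=\tau_{r_i'}(p)$. The word $\mathrm{tl}_p(r_i)$ starts with the first letter of $r_i'$ involving $p$, or is empty if there is none. The state $\delta_H(q_{i-1},a_i,p)$ has the type of this word, which proves part 3. ∎

### 3.3 Four procedures

The learner works in rounds. A round ends as soon as a test word or a location has been added and the data have been closed. All paths passed to the procedures start at the initial state of $H$.

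**Split$(\pi,z)$.** *Precondition:* $\pi$ ends at $q$, and exactly one of $S(\pi)z$ and $x_qz$ is in $L$.

In the notation above, put $w_i=x_{q_i}h_{i+1}\cdots h_jz$. The words $w_0$ and $w_j$ have different membership answers. Binary search finds $i$ such that $w_{i-1}$ and $w_i$ have different answers. Add $h_{i+1}\cdots h_jz$ to $T_\theta$, where $\theta$ is the type of $q_i$. The $p_i$-successor of $(q_{i-1},a_i)$ was similar only to $q_i$, and is now similar to no state. So closing adds a state and a location.

**Check$(\pi)$.** Let $\pi$ end at $q$. Ask whether $\pi$ is confirmed. If it is not, call Split$(\pi,y_q)$. If it is, the round continues.

**Compare$(\pi,\pi')$.** *Precondition:* the paths end at distinct states $q,q'$, and if both are confirmed then they end at the same node of $\mathcal N$.

Check both paths. If both are confirmed, let $z$ be a separator of $q$ and $q'$. By Lemma 6(1), $S(\pi)z$ and $S(\pi')z$ have the same answer. Ask for it. It differs from the answer for $x_qz$ or from that for $x_{q'}z$. Call Split$(\pi,z)$ or Split$(\pi',z)$ accordingly.

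For the last procedure, say that a state $q$ *lacks* a rooted word $y$ in two cases: $y=\varepsilon$ and $q$ is not final, or $y$ starts with $a$ and $(q,a)$ is not a location.

**Extend$(\pi,y)$.** *Precondition:* $\pi$ ends in $H$ at a state $q$ that lacks $y$. It is also a path of $\mathcal N$, where it ends at the node of some anchor $(x,y)$.

Ask whether $x_qy\in L$. If so, then $y\ne\varepsilon$, since otherwise $[x_q]=\phi$ and $q$ would be final. Add the missing location with witness $y$. If not, call Check$(\pi)$. If $\pi$ is confirmed, then $S(\pi)y\in L$ by Lemma 6(1), so call Split$(\pi,y)$.

Split, Compare and Extend always end the round with at least one new location.

### 3.4 A round

If $H$ contains a pattern of Fact B, the learner repairs it. Otherwise $H$ is sound, and the learner asks an equivalence query and stops if the answer is "yes". There are five cases to handle.

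**Pattern (F).** Take a shortest path to the location of the pattern, and continue it along each of the two branches. This gives paths $\pi_1,\pi_2$ ending at distinct states. If both are confirmed, they are paths of $\mathcal N$ with the same domains, by Lemma 6(2). As $\mathcal N$ has no pattern (F), they then end at the same node. Call Compare$(\pi_1,\pi_2)$.

**Pattern (C).** Let $\kappa$ be the closed path and $\pi$ a shortest path to its first state. Call Check$(\pi\kappa^j)$ for $j=1,2,4,\dots$.

Suppose $\pi\kappa^j$ were confirmed with $j\ge n$. Then two of the paths $\pi\kappa^i$, $0\le i\le j$, would end at the same node of $\mathcal N$. By Lemma 6(2), this would give a pattern (C) in $\mathcal N$. So the round ends at some $j<2n$.

**Pattern (B).** Let $\pi$ be the $p$-path of the pattern, ending at $q$. Call Check$(\pi)$. If $\pi$ is confirmed, then $(x,y)=(S(\pi),y_q)$ is an anchor whose node is the end of $\pi$ in $\mathcal N$, and $p\in\mathrm{root}(y)$.

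While $y$ starts with a letter $a$ that is outgoing at the end of $\pi$ in $H$, append $(a,p)$ to $\pi$ and replace $(x,y)$ by its $p$-successor. This shortens $y$, needs no queries, and preserves both properties by Lemma 5(3). The state reached is never final, by the choice of $q$. So when the loop stops, that state lacks $y$. Call Extend$(\pi,y)$.

**Positive counterexample $w\in L\setminus L(H)$.** Let $u$ be the longest prefix of $w$ executable in $H$, leading to $C_H$. If $u=w$, put $(x,y)=(w,\varepsilon)$. Otherwise let $e$ be the next event and put $(x,y)=(w_{\not\ge e},w_{\ge e})$.

In both cases $(x,y)$ is an anchor. For each $p\in\mathrm{root}(y)$, the path $u|_p$ ends at $[x]$ in $\mathcal N$ and at $C_H(p)$ in $H$. If $C_H(p)\ne C_H(p')$ for some $p,p'\in\mathrm{root}(y)$, call Compare$(u|_p,u|_{p'})$. Otherwise all these processes are at one state. That state lacks $y$, by the maximality of $u$ and because $w\notin L(H)$. Call Extend$(u|_p,y)$.

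**Negative counterexample $w\in L(H)\setminus L$.** Choose one process from the domain of each state. This gives a set $P$ of at most $n$ processes. Call Check$(w|_p)$ for each $p\in P$. By the next lemma, one of these calls ends the round.

**Lemma 7.** If $w\in L(H)$ and $w|_p$ is confirmed for all $p\in P$, then $w\in L$.

*Proof.* We show by induction that each prefix $u$ of $w$ is executable in $\mathcal N$, and that the configurations $C$ and $C_H$ reached in $\mathcal N$ and $H$ satisfy $D(C(p))=D(C_H(p))$ for every process $p$. This holds for $u=\varepsilon$.

Let the next letter $a$ be executed at the state $q$ of $H$. By induction, in $C$ each process of $\mathrm{dom}(a)$ is at a node with domain $\mathrm{dom}(a)$. Two of them at different nodes would wait for each other forever. By soundness, they are all at one node $v$.

Choose $p\in P\cap\mathrm{dom}(a)$, and apply Lemma 6 to the edge of $w|_p$ that follows $u|_p$. This edge starts at $q$ in $H$ and at $v$ in $\mathcal N$. So $(v,a)$ is a location and $a$ is executable. Lemma 6(3) gives the invariant for $ua$.

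After $w$ we have $D(C(p))=\emptyset$ for all $p$, so $C=C_{\rm fin}$. ∎

### 3.5 Complexity

**Equivalence queries.** Initialization creates a location, and every round except the last adds one. So the learner terminates after at most $\ell$ rounds and $\ell+1$ equivalence queries.

**Membership queries for similarity.** Every added test word creates a state, so $\sum_\theta|T_\theta|\le n$.

Each location has at most one successor of each type. Indeed, suppose $\mathrm{tl}_p(r)$ and $\mathrm{tl}_{p'}(r)$ have the same type. Either both are empty, or their first events have the same domain, which contains $p$ and $p'$. In the second case these events coincide, since they are the second $p$-event and the second $p'$-event of $r$. In both cases the two successors are identical.

With answers cached, each location therefore costs at most $\sum_\theta|T_\theta|\le n$ queries over the whole run. All states but two are successors, so similarity costs at most $(\ell+2)n$ queries in total.

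**Other membership queries.** Every witness and every $y_q$ is a subword of a counterexample, so it has length at most $m$. Hence all paths used have length $O(m+n^2)$.

A round without Split makes at most one query, in Extend. There are at most $n$ rounds with Split. Each makes $O(n)$ queries before it and $O(\log(m+n))$ queries in the binary search. The overall total is
$$O(\ell n+\ell+n^2+n\log m)=O(\ell n+n\log m).$$

**Time.** We have $|x_q|\le nm$ for all states. Each new test word consists of $O(m+n^2)$ words of length at most $m$, possibly followed by an older test word. So all queries have length $O(nm(m+n^2))$. Since $|\mathit{Proc}|\le s$, every step takes polynomial time. This proves Theorem 1. ∎

## 4. The quadratic lower bound: proof of Theorem 2

A one-process negotiation is a partial DFA with one final state, which has no outgoing transition. It is sound if every state can reach the final state.

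We hide $\Theta(kn)$ field elements in such an automaton, so that each word tests one equation of bounded degree. Every small hypothesis will be refuted by a word that tests only one such equation. Thus equivalence queries are hardly more useful than membership queries.

### 4.1 The targets

Put $t=c+1$ and $\Delta=3^t$. For large $n$, the prime number theorem for arithmetic progressions gives a prime $r\equiv2\pmod 3$ with
$$\frac{n}{4t+4}\le r\le \frac{n}{2t+2}.$$
We take $n$ large enough that $r^t>n^c$ and $r\ge8\Delta$. Cubing permutes $\mathbb F=\mathbb F_r$. Define polynomials by
$$f_{()}(X)=X,\qquad f_{(x_1,\dots,x_d)}=\bigl(f_{(x_1,\dots,x_{d-1})}+x_d\bigr)^3.$$
For $x\in\mathbb F^d$, the polynomial $f_x$ is monic of degree $3^d$ and permutes $\mathbb F$.

**Lemma 8.** If $x,y\in\mathbb F^d$ and the polynomial $f_x-f_y$ is constant, then $x=y$.

*Proof.* Use induction on $d$, the case $d=0$ being trivial. Write $x=(x',x_d)$ and $y=(y',y_d)$, and put $g=f_{x'}+x_d$ and $h=f_{y'}+y_d$. Then $f_x-f_y=(g-h)(g^2+gh+h^2)$. The second factor has positive degree, with leading coefficient $3\neq0$. So $g=h$. By induction $x'=y'$, and then $x_d=y_d$. ∎

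Name the letters $a,b_1,\dots,b_{k-1}$, and put $\rho=\lfloor r/2\rfloor$. A *variable* is a pair $z=(i,j)$ with $0\le i<\rho$ and $1\le j<k$. There are $K=(k-1)\rho$ variables. An *assignment* gives each variable a value $\alpha_z\in\mathbb F$, such that $i\mapsto\alpha_{(i,j)}$ is injective for each $j$.

The automaton $\mathcal N_\alpha$ has states $u_i,u_i'$ for $0\le i<\rho$, and $(\xi,d)$ for $\xi\in\mathbb F$ and $0\le d\le2t$. The initial state is $u_0$ and the final state is $u_0'$. The transitions are:

- $u_i\xrightarrow{a}u_{i+1}$ and $u'_{i+1}\xrightarrow{a}u'_i$, for $i<\rho-1$;
- $u_i\xrightarrow{b_j}(\alpha_{(i,j)},0)$ and $(\alpha_{(i,j)},2t)\xrightarrow{b_j}u_i'$;
- $(\xi,d)\xrightarrow{a}(\xi+1,d)$ and $(\xi,d)\xrightarrow{b_1}(\xi^3,d+1)$, for $0\le d<t$;
- $(\xi^3,d-1)\xrightarrow{b_1}(\xi,d)$ and $(\xi,d)\xrightarrow{a}(\xi-1,d)$, for $t<d\le 2t$.

This automaton is deterministic and has at most $(2t+2)r\le n$ states. Each state lies on a path from $u_0$ to $u_0'$.

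Every accepted word has the form
$$w(z,x,y,z')=a^ib_j\;(a^{x_1}b_1\cdots a^{x_t}b_1)\;(b_1a^{y_t}\cdots b_1a^{y_1})\;b_{j'}a^{i'},$$
where $z=(i,j)$ and $z'=(i',j')$ are variables. Reading $x,y$ modulo $r$, this word is accepted exactly when
$$f_x(\alpha_z)=f_y(\alpha_{z'}).\tag{3}$$
If all entries of $x,y$ are below $r$, the word has length at most $n$.

Call (3) *trivial* if $(z,x)=(z',y)$. If one variable of a nontrivial equation is left free and all other variables are fixed, the equation has at most $\Delta$ solutions. For $z=z'$ this follows from Lemma 8. For $z\neq z'$ it holds because $f_x$ and $f_y$ are permutations.

We also use a standard fooling-set argument.

**Lemma 9.** Let $H$ have fewer than $r^t$ states, and let $z$ be a variable. Then there are $x,y\in\{0,\dots,r-1\}^t$ such that either $H$ rejects $w(z,x,x,z)$, or $x\ne y$ and $H$ accepts $w(z,x,y,z)$.

*Proof.* Suppose $H$ accepts all $r^t$ words $w(z,x,x,z)$. Two of the accepting runs are in the same state between the two bracketed factors. Join the first half of one to the second half of the other. ∎

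### 4.2 The teacher

The teacher chooses $\alpha$ uniformly among all assignments. Initially all variables are *hidden*.

To *probe* a nontrivial equation that contains a hidden variable, the teacher announces whether it holds. If it holds, the probe *succeeds* and the teacher reveals the values of its variables. The teacher also reveals a variable as soon as it has occurred in $\beta=\lfloor r/(4\Delta)\rfloor$ failed probes. These extra announcements can only help the learner.

For a membership query, the teacher probes the corresponding equation if it is nontrivial and contains a hidden variable. In all other cases the answer is already determined.

For an equivalence query $H$, the teacher takes the first hidden variable $z$, and the first word given by Lemma 9 in some fixed order.

- If this is a rejected word $w(z,x,x,z)$, it is returned as a counterexample.
- Otherwise the teacher probes its equation. If the probe fails, the word is returned as a counterexample. If it succeeds, $z$ is revealed and the teacher repeats with the next hidden variable.

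Once no variable is hidden, the teacher answers in any correct way. Until then, all counterexamples have length at most $n$. Each query causes at most one failed probe.

### 4.3 Analysis

Fix the learner's random bits. The teacher's choices depend only on the history of announcements. So, given the history, $\alpha$ is uniform among the assignments satisfying those announcements.

A hidden variable has occurred only in failed probes, and in fewer than $\beta$ of them. Given also the values of all other variables, it is therefore uniform on a set of at least
$$r-\rho-\beta\Delta\ge r/4\tag{4}$$
values. Hence each probe succeeds with conditional probability at most $4\Delta/r\le1/2$.

Run the interaction for at most $N=\lfloor Kr/(128\Delta)\rfloor$ queries, and let $Y\le K$ be the number of successful probes. There are at most $N+Y$ probes. Thus $\mathbb EY\le(4\Delta/r)(N+\mathbb EY)$, which gives $\mathbb EY\le8\Delta N/r$.

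At most $2Y+2N/\beta$ variables are revealed. Since $\beta\ge r/(8\Delta)$, the expectation of this number is at most $32\Delta N/r\le K/4$. By Markov's inequality, all variables are revealed with probability at most $1/4$.

With the other variables fixed, different values of $\alpha_z$ give different languages. Indeed, for $z'\ne z$, $x=(\xi,0,\dots,0)$ and $y=0$, equation (3) says $\alpha_z+\xi=\alpha_{z'}$. So by (4), a learner that stops while some variable is hidden is correct with probability at most $4/r$.

We have $1/4+4/r<1/2$. Therefore, with positive probability, the learner is still running after $N$ queries and some variable is still hidden. Since $N=\Omega_c(kn^2)$, Theorem 2 follows. ∎

## 5. Equivalence queries: proof of Theorem 3

Take $d=2c+1$ processes, a large integer $r$, and $K=r^2$. Each process $p$ has a private action $b_p$ and private nodes $(p,1),\dots,(p,r)$. The action $b_p$ moves $p$ from $(p,j)$ to $(p,j-1)$, where $(p,0)$ means $\phi$.

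The initial node has actions $a_0,\dots,a_K$. The action $a_0$ sends each $p$ to $(p,r)$. For $i\ge1$, the action $a_i$ sends $p$ to $(p,\alpha_i(p))$, where $\alpha_i\in\{1,\dots,r\}^d$ is unknown. All these negotiations are sound, with
$$n=dr+2,\qquad \ell=K+1+dr,\qquad s=\Theta(r^2).$$
For large $r$ we have $s^c\le r^d-2$.

Initially the teacher leaves every $\alpha_i$ unsettled. A membership query starting with $a_i$, where $\alpha_i$ is unsettled, is answered "no". This excludes at most one value of $\alpha_i$, so at least two values always remain. The answers to all other membership queries are already determined.

On an equivalence query, the teacher picks an unsettled $\alpha_i$. Two remaining values give different sets of accepted words starting with $a_i$. So one of them disagrees with the hypothesis on such a word. The teacher settles $\alpha_i$ to that value and returns the word.

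After fewer than $K$ equivalence queries, two different languages are still consistent with all answers. Since $K=(1-o(1))\ell$, Theorem 3 follows. ∎

## 6. Large hypotheses: proof of Theorem 4

We use the halving algorithm [10] with a threshold, as in [3]. The difficulty is that a majority vote of sound negotiations need not be the language of a sound negotiation. We show that a sufficiently large majority is. The use of such small certificates in query learning follows [8, 4].

**Lemma 10.** Let $A\subseteq\mathit{Act}$, and let $M\subseteq A^*$ be nonempty and regular. Suppose that for any four words of $A^*$, some sound negotiation agrees with $M$ on those words. Then $M$ is the language of a sound negotiation.

*Proof.* The following properties hold for languages of sound negotiations, by the definitions and Lemma 5. A violation of any of them involves at most four words, so they hold for $M$. Write $x^{-1}M=\{z:xz\in M\}$.

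- $M$ is closed under $\approx$ and is prefix-free. Every word of $M$ starts with a letter of domain $\mathit{Proc}$.
- If $(x,y)$ and $(x,y')$ are anchors of $M$, then $\mathrm{root}(y)=\mathrm{root}(y')$.
- If moreover $y$ and $y'$ both start with $a$, and $p\in\mathrm{dom}(a)$, then $(x\,\mathrm{hd}_p(y))^{-1}M=(x\,\mathrm{hd}_p(y'))^{-1}M$.

For the last property, the four words are $xy$, $xy'$, $x\,\mathrm{hd}_p(y)z$ and $x\,\mathrm{hd}_p(y')z$.

Define $H$ as follows. Each anchor $(x,y)$ of $M$ gives a node $R=x^{-1}M$ with domain $\mathrm{root}(y)$. If $y$ starts with $a$, it also gives a location $(R,a)$, with
$$\delta_H(R,a,p)=(x\,\mathrm{hd}_p(y))^{-1}M.$$
The initial node is $M$ and the final node is $\{\varepsilon\}$. The properties above make $H$ well defined, and it is finite because $M$ is regular.

*First, $M\subseteq L(H)$.* For $w\in M$ and an event $e$ of $w$, put $R_e=(w_{\not\ge e})^{-1}M$. The first event involves all processes and has $R_e=M$. Let $e$ have letter $a$, and let $p\in\mathrm{dom}(a)$. If $e'$ is the next event involving $p$, then $w_{\not\ge e'}\approx w_{\not\ge e}\,\mathrm{hd}_p(w_{\ge e})$, so $\delta_H(R_e,a,p)=R_{e'}$. If there is no such event, then $\delta_H(R_e,a,p)=\{\varepsilon\}$. Thus $H$ accepts $w$, executing each event $e$ at $R_e$.

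*Second, every word executable in $H$ is a prefix of a word of $M$.* This holds for $\varepsilon$. Suppose $uz\in M$, and suppose $a$ is executable in $H$ after $u$, at the node $R$. As $H$ accepts $uz$, there is a first event $e$ of $z$ involving a process of $\mathrm{dom}(a)$. It is executed at $R$, so $R_e=R$ and its domain is $\mathrm{dom}(a)$.

Hence $(uz)_{\not\ge e}=uz'$, where $z'$ involves no process of $\mathrm{dom}(a)$. Since $(R,a)$ is a location, $R=(uz')^{-1}M$ contains a word $ay$. Then $uaz'y\approx uz'ay\in M$, as required.

The two claims together show that $H$ is sound. If $w\in L(H)$, they give $wz\in M\subseteq L(H)$ for some $z$. The final node has no location, so $z=\varepsilon$. Thus $L(H)=M$. ∎

### The learner

The learner runs independent phases $\sigma=2,4,8,\dots$, each with a rational threshold $0<\eta\le1/4$. A phase maintains a set $A$ of discovered actions and a list of recorded words with their answers. Both are initially empty.

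A *candidate* is the restriction to $A$ of the transition function of a sound negotiation of size at most $\sigma$, with nodes in $\{1,\dots,\sigma\}$, $\iota=1$ and $\phi=2$. It determines which words of $A^*$ are accepted. A candidate with $j$ edges has weight $\sigma^{-3j}$. It is *alive* if it agrees with all recorded answers. Let $W$ be the total weight of the alive candidates. Initially $W\le1$.

The phase is abandoned when $|A|>\sigma$ or $W<\sigma^{-3\sigma}$. Until then, repeat the following.

1. Suppose some word of $A^*$ is accepted by alive weight at least $\eta W$ and rejected by alive weight at least $\eta W$. Query it and record the answer. This multiplies $W$ by at most $1-\eta$.

2. Otherwise let $M\subseteq A^*$ be the weighted majority language, which is regular. The alive candidates that disagree with $M$ on at least one of four given words have weight less than $4\eta W\le W$. By Lemma 10, $M$ is the language of a sound or empty negotiation. Propose it, and stop if it is accepted.
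   - If the counterexample is in $A^*$, record it. This multiplies $W$ by at most $\eta$.
   - Otherwise the counterexample is in $L$. Add one of its new letters to $A$.

All steps are effective, using products of finite automata and enumeration of negotiations.

When an action with domain size $d$ is added, every new alive candidate extends an old one. At each node the action is either absent, or has at most $\sigma^d$ choices of targets, each with weight factor $\sigma^{-3d}$. So $W$ grows by a factor of at most $(1+\sigma^{-2})^\sigma\le\exp(1/\sigma)$. The product of these factors over a phase is bounded by a constant.

A phase therefore asks
$$O\!\left(\frac{\sigma\log\sigma}{\eta}\right)\text{ membership queries and }O\!\left(\sigma+\frac{\sigma\log\sigma}{\log(1/\eta)}\right)\text{ equivalence queries.}$$

If $\sigma\ge s$, the restriction of the target is always alive and has weight at least $\sigma^{-3\sigma}$. Also, $A$ contains only actions used by the target, so $|A|\le\sigma$. This phase is never abandoned, so it ends with a correct hypothesis.

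Summing over the phases $\sigma<2s$, the choice $\eta=1/4$ gives $O(s\log s)$ queries. The choice $1/\eta=\max(4,\lceil\sigma^{\epsilon/2}\rceil)$ gives $O(s^{1+\epsilon})$ membership queries and $O(s)$ equivalence queries.

### Optimality

The lower bound is a standard shattering argument. Let
$$U=\{a^iba^jb:0\le i<2^d,\ 0\le j<d\}.$$
Every nonempty subset of $U$ is prefix-free and has $O(2^d)$ residuals. At most $2^d$ nonempty residuals arise before the first $b$, and the others are $\{\varepsilon\}$ or subsets of $\{a^jb:j<d\}$. So every such subset is the language of a one-process sound negotiation of size $O(2^d)$.

The teacher first puts one word of $U$ into the target. It then answers each query by deciding at most one more word of $U$. On an equivalence query, it decides an undecided word contrary to the hypothesis and returns it. Hence $d2^d-1$ queries are necessary for targets of size $O(2^d)$, which is the bound $\Omega(s\log s)$. This proves Theorem 4. ∎

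## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75, 1987.
2. J. L. Balcázar, J. Díaz, R. Gavaldà, O. Watanabe. Algorithms for learning finite automata from queries: a unified view. In *Advances in Algorithms, Languages, and Complexity*, 1997.
3. N. Bshouty, S. Goldman, T. Hancock, S. Matar. Asking questions to minimize errors. *Journal of Computer and System Sciences* 52, 1996.
4. H. Chase, J. Freitag. Bounds in query learning. COLT 2020. arXiv:1904.10122.
5. J. Esparza, J. Desel. On negotiation as concurrency primitive. CONCUR 2013.
6. J. Esparza, D. Kuperberg, A. Muscholl, I. Walukiewicz. Soundness in negotiations. *Logical Methods in Computer Science* 14(1:4), 2018. arXiv:1703.05137.
7. J. Esparza, A. Muscholl, I. Walukiewicz. Static analysis of deterministic negotiations. LICS 2017. arXiv:1704.04190.
8. L. Hellerstein, K. Pillaipakkamnatt, V. Raghavan, D. Wilkins. How many queries are needed to learn? *Journal of the ACM* 43, 1996.
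9. L. Kruger, B. Garhewal, F. Vaandrager. Lower bounds for active automata learning. ICGI 2023, PMLR 217:157–180.
10. N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 1988.
11. A. Muscholl, I. Walukiewicz. Active learning for sound negotiations. LICS 2022. arXiv:2110.02783.
12. R. Rivest, R. Schapire. Inference of finite automata using homing sequences. *Information and Computation* 103, 1993.
13. T. Wißmann. Formalized run-time analysis of active learning – coalgebraically in Agda. arXiv:2602.16427, 2026.
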